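\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algr}{Algorithm}

\newcommand{\Hm}{\mathsf{H}}
\newcommand{\MSF}{\mathsf{MSF}}
\newcommand{\idx}{\mathrm{idx}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\hG}{\hat{G}}
\let\emptyset\varnothing

\title{Updating Graph Persistence by Recomputing Two Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey, Hou, and Parsa showed that, for a graph filtration of length $m$,
(i)~the standard barcode can be updated after a switch in $O(\log m)$ time;
(ii)~the zigzag barcode can be computed in $O(m\log m)$ time;
(iii)~the zigzag barcode can be updated after a switch in $O(1)$, $O(\log m)$, or $O(\sqrt m\log m)$ time, according to the type of bar.
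We give a short proof of all three statements. Instead of classifying the switches that change the pairing, we erase the at most two pairs that might change and recompute them from their definition. The only dynamic data structure needed is the Link-Cut tree. An appendix, on which the proof does not depend, lowers the bound $O(\sqrt m\log m)$ to $O(\log^3 m)$.
\end{abstract}

\section{Introduction}

Persistent homology of graphs is governed by connectivity, so spanning forests can take the place of matrix reduction. For standard filtrations this gives the elder rule~\cite{EH10}. Yan et al.~\cite{Yan21} compute the extended persistence of a graph by exchanging edges in a spanning tree, and Zhang, Mukherjee, and Dey~\cite{ZMD22} perform the exchanges with Link-Cut trees~\cite{ST83}. Dey and Hou~\cite{DH21} compute graph zigzag persistence in near-linear time. In the dynamic setting, one exchanges two consecutive steps of the filtration (a \emph{switch}) and asks for the new barcode. For general complexes, the vineyard algorithm~\cite{CEM06} spends linear time on a switch.

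Dey, Hou, and Parsa~\cite{DHP23} obtained much better bounds for graphs. We reprove their result, which has three parts. Here $m$ is the length of the filtration, and all bounds are deterministic and worst-case.
\begin{enumerate}
\item After $O(m\log m)$ preprocessing, the pairing and the merge forest of a standard graph filtration can be updated in $O(\log m)$ time per switch (Theorem~\ref{thm:std} in Section~\ref{sec:std}).
\item Computing the zigzag barcode of a graph filtration takes $O(m\log m)$ time (Theorem~\ref{thm:static} in Section~\ref{sec:static}).
\item After $O(m^{1.5})$ preprocessing, a switch in a graph zigzag filtration costs $O(1)$ for closed-closed intervals in dimension~$0$, $O(\log m)$ for closed-open and open-closed intervals, and $O(\sqrt m\log m)$ for the others (Theorem~\ref{thm:zz} in Section~\ref{sec:zz}). The preprocessing bound stated in~\cite{DHP23} is $O(m^{1.5}\log m)$.
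\end{enumerate}

The proof in~\cite{DHP23}, the only one we know of, determines exactly when a switch changes the pairing. For part~1 it treats the possible configurations in eight propositions, and it recognizes them using a merge forest, stored in a DFT-Tree, together with a minimum spanning forest. For part~3 it updates representative cycles in four cases, appeals to a pairing criterion from~\cite{DH21}, and then replaces the cycles by connectivity tests.

We never decide whether the pairing changes. All but two pairs are plainly unaffected, and \emph{the rule that defines the pairing is cheap to apply to the remaining two}. Part~1 then becomes a single procedure for all switches, which does not consult the merge forest. In part~3 we rerun two rounds of the static algorithm. Each of the two correctness proofs takes two short paragraphs. We also derive the zigzag barcode directly, so the only outside facts used are the elder rule, the Mayer--Vietoris sequence, Kruskal's algorithm, and Link-Cut trees.

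Several ingredients are borrowed. That a switch affects at most two pairs goes back to~\cite{CEM06}. Keeping a minimum spanning forest under switches, and storing such forests at $\sqrt m$ positions, are ideas of~\cite{DHP23}. Section~\ref{sec:static} reproves known material. Its cells and its correspondence between pairs and intervals come from~\cite{DH22}, which builds on~\cite{CSM09}; zigzag representatives are obtained from the Mayer--Vietoris sequence in~\cite{DHM25}. Its sweep is a variant of the algorithm of~\cite{Yan21,ZMD22,DHP23}, and weighting edges by deletion time is folklore in offline dynamic connectivity.

\section{Preliminaries}

\paragraph{Filtrations and switches.}
A \emph{graph zigzag filtration} is a sequence
\[
\Fcal:\ \emptyset=G_0\leftrightarrow G_1\leftrightarrow\cdots\leftrightarrow G_m=\emptyset
\]
in which \emph{step} $t$, from $G_{t-1}$ to $G_t$, adds or deletes one simplex (a vertex or an edge). Homology is taken over any field. The module $\Hm_p(\Fcal)$ is a direct sum of interval modules, and the multiset of intervals, which is unique, is the \emph{barcode} in dimension $p$~\cite{CS10}. An end of an interval is \emph{closed} if the inclusion across that end points into the interval, and \emph{open} otherwise.

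A \emph{switch} exchanges two consecutive steps on distinct simplices, provided the result is again a filtration. It is \emph{forward} if both steps are additions, \emph{backward} if both are deletions, and \emph{mixed} (inward or outward) otherwise.

\paragraph{The elder rule.}
A \emph{standard} filtration $\emptyset=G_0\subset\cdots\subset G_m$ has only additions. We write $\idx(x)$ for the step that adds $x$; a smaller index means an \emph{older} simplex. A \emph{root} of $G_t$ is a vertex that is the oldest in its component. An edge is \emph{negative} if its addition merges two components, and it is then \emph{paired} with the younger of their two roots. Thus a vertex is a root from its own addition until the addition of its partner. The barcode consists of $[\idx(v),\idx(e))$ for each pair $(v,e)$ and $[\idx(x),\infty)$ for each unpaired simplex $x$~\cite{EH10}.

\paragraph{Minimum spanning forests.}
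Let $H$ be a graph with distinct edge weights, parallel edges allowed. Its minimum spanning forest $\MSF(H)$ consists of the edges whose endpoints are not joined by a path of lighter edges. By Kruskal's algorithm, for every $w$,
\begin{equation}\label{eq:kruskal}
\text{the edges of weight at most $w$ form the same components in $\MSF(H)$ as in $H$.}
\end{equation}

Link-Cut trees~\cite{ST83} store a weighted forest on at most $m$ vertices in $O(m)$ space. In $O(\log m)$ worst-case time they link two trees by an edge, cut an edge, test whether two vertices are in the same tree, or return the heaviest edge on the path between them. We build two operations on a forest $T$ from these.
\begin{itemize}
\item \textsc{Insert}$(e)$: add $e$ to $T$. If this closes a cycle, \emph{evict} the heaviest edge of the cycle, which may be $e$ itself.
\item \textsc{Repair}, after the weights of a set $X$ of at most two edges of $H$ have changed: cut the edges of $X\cap T$, then \textsc{Insert} each edge of $X$ with its new weight.
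\end{itemize}
Both take $O(\log m)$ time, and so does undoing an \textsc{Insert} when the evicted edge is known.

\begin{proposition}\label{prop:msf}
Let $T=\MSF(H)$.
\begin{enumerate}
\item[(a)] \textsc{Insert}$(e)$ produces $\MSF(H+e)$.
\item[(b)] Suppose that the weights of $X$ change, and that each edge outside $X$ keeps its set of lighter edges. Then no edge outside $X$ enters or leaves $\MSF(H)$, and \textsc{Repair} produces the new $\MSF(H)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By definition, $\MSF(H+e)$ lies in $T+e$ and avoids the evicted edge. So it is contained in the forest produced, and being a maximal forest of $H+e$, it equals that forest.

(b) The first claim is immediate from the definition. Hence the subgraph $T\cup X$ contains the new $\MSF(H)$, which is therefore also $\MSF(T\cup X)$. By~(a), inserting $X$ into the forest $T\setminus X$ produces $\MSF(T\cup X)$.
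\end{proof}

Our weights are always indices in a standard filtration. A switch in that filtration satisfies the hypothesis of~(b), with $X$ the set of switched edges that belong to $H$.

\section{Updating the standard pairing}\label{sec:std}

Let a switch exchange the simplices $\sigma$ and $\tau$ added at steps $i$ and $i+1$ of a standard filtration. Denote the new graphs by $G'_t$, so that $G'_t=G_t$ for $t\ne i$.

Along with the pairing we maintain $T=\MSF(G_m)$ for the weights $\idx$. Its edges are exactly the negative edges. By~\eqref{eq:kruskal}, one heaviest-edge query in $T$ decides whether two simplices of $G_t$ lie in the same component of $G_t$, for any $t$. We call this a \emph{component test}.

\begin{algr}[Standard switch]\label{alg:std}\leavevmode
\begin{enumerate}
\item Exchange the indices of $\sigma$ and $\tau$, and \textsc{Repair} $T$.
\item Let $S$ be the set of vertices that equal $\sigma$ or $\tau$ or are paired with one of them. Erase the pairs containing these at most two vertices.
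\item Take the edges $e$ of $T$ that are now unpaired, oldest first. Pair $e$ with the youngest unpaired vertex of $S$ that lies in the component of $e$ in $G'_{\idx(e)}$.
\end{enumerate}
\end{algr}

The edges in Step~3 are found among $\sigma$, $\tau$, and the former partners of $S$. The algorithm therefore uses one \textsc{Repair} and $O(1)$ component tests.

\begin{proposition}\label{prop:std}
Algorithm~\ref{alg:std} produces the pairing of the new filtration.
\end{proposition}
\begin{proof}
A vertex $v\notin S$ keeps its set of older vertices. So for $t\neq i$ it is a root of $G'_t$ exactly when it is a root of $G_t$. If $v$ was unpaired, it is still a root at index $m$. Otherwise it ceased to be a root at a step $t\notin\{i,i+1\}$, and it still does, since neither $t-1$ nor $t$ equals $i$. Hence the retained pairs are correct, and every edge in Step~3 has its true partner in $S$.

When such an edge $e$ is treated, all older negative edges are correctly paired, by induction. Every candidate for $e$ is then a root just before $e$ is added, so it is one of the two roots whose components $e$ merges. The true partner is the younger of these two, and it is a candidate. So it is chosen.
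\end{proof}

\paragraph{Merge forest.}
Although we have no use for the merge forest, it can be maintained with ordinary parent and child pointers. Its nodes are the vertices and the negative edges. The parent of a node $x$ is the first later edge that enlarges the vertex set of the component of $x$. Equivalently, it is the oldest negative edge $e$ younger than $x$ that lies in the component of $x$ in $G_{\idx(e)}$. A node has at most two children.

Since only $G_i$ changes, a node other than $\sigma,\tau$ keeps its parent, or stays without one, unless that parent is in $\{\sigma,\tau\}$. In that case so is its new parent. Now suppose that $x\in\{\sigma,\tau\}$ is a node after the switch, with parent $e\notin\{\sigma,\tau\}$. Then $e$ is the first edge to enlarge the component $C$ of $x$ in $G_{i+1}$. As $x$ is a node, the vertex set of $C$ is not that of a component of $G_{i-1}$. So before the switch the youngest node in $C$ was $\sigma$ or $\tau$, and $e$ was its parent. It thus suffices to recompute the parents of $\sigma$, $\tau$, and their children, with $\sigma$, $\tau$, and their old parents as the only candidates. This takes $O(1)$ component tests.

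\paragraph{Preprocessing.}
One run of Kruskal's algorithm, recording the root and the youngest node of each component, gives the initial pairing, the merge forest, and $T$. This completes part~1.

\begin{theorem}\label{thm:std}
After $O(m\log m)$ preprocessing, the pairing and the merge forest of a standard graph filtration can be updated in $O(\log m)$ time per switch.
\end{theorem}

\section{Computing the zigzag barcode}\label{sec:static}

\subsection{Pairing the cells}

Regard each addition in a zigzag filtration $\Fcal$ as creating a new copy of its simplex, called a \emph{cell}. A cell $x$ is added at step $a(x)$ and deleted at step $d(x)>a(x)$. Attach each edge cell to the copies of its endpoints that are present during its lifetime. The cells then form a graph $\hG$, possibly with parallel edges, whose subgraphs
\[
A_t=\{x: a(x)\le t\},\qquad D_t=\{x: d(x)>t\}
\]
satisfy $A_t\cap D_t=G_t$ and $A_t\cup D_t=\hG$. There are two standard filtrations of $\hG$. The \emph{ascending} one adds the cells by increasing $a$, and the \emph{descending} one adds them by decreasing $d$. Let $x_1,\dots,x_k$ be the cells in ascending order.

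\begin{algr}[Zigzag pairs]\label{alg:static}\leavevmode
\begin{enumerate}
\item Compute the vertex-edge pairs of the ascending and of the descending filtration.
\item In each component of $\hG$, pair the vertex added first with the vertex deleted last.
\item (\emph{Sweep.}) Weight each edge by its index in the descending filtration, so that heavier edges are deleted earlier. Start from the edgeless forest $T_0$ on the vertices of $\hG$. In \emph{round} $j=1,\dots,k$, obtain $T_j$ from $T_{j-1}$ by \textsc{Insert}$(x_j)$, doing nothing if $x_j$ is a vertex. If the round evicts an edge $f$, record the \emph{edge-edge pair} $(x_j,f)$.
\end{enumerate}
\end{algr}

By Proposition~\ref{prop:msf}(a), $T_j$ is the minimum spanning forest of the edges among $x_1,\dots,x_j$. For an edge-edge pair $(e,f)$, let $z_e$ be the cycle closed by the insertion of $e$, with either orientation.

\begin{proposition}\label{prop:basis}
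For all $s,t$, the cycles $z_e$ of the pairs $(e,f)$ with $a(e)\le s$ and $d(f)>t$ form a basis of $\Hm_1(A_s\cap D_t)$.
\end{proposition}
\begin{proof}
Among the edges of $z_e$, the edge $e$ is added last and $f$ is deleted first. So the listed cycles are exactly the $z_e$ that lie in $A_s\cap D_t$. Distinct pairs have distinct $e$ and distinct $f$. Hence, in a nontrivial linear combination of the $z_e$, the last-added $e$ involved occurs in only one term, and so does the first-deleted $f$. Neither cancels. The $z_e$ are therefore independent, and a combination lies in $A_s\cap D_t$ only if all its terms do. Finally, they span $\Hm_1(\hG)$, because there is one for each edge outside the spanning forest $T_k$.
\end{proof}

\subsection{Reading off the intervals}

\begin{proposition}\label{prop:barcode}
The barcode of $\Fcal$ has one interval for each pair found by Algorithm~\ref{alg:static}, as follows.
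\begin{center}\upshape
\begin{tabular}{cllcl}
\toprule
row & pair & interval & dimension & type\\
\midrule
1 & ascending $(v,e)$ & $a(v)\le t<a(e)$ & $0$ & closed-open\\
2 & descending $(v,e)$ & $d(e)\le t<d(v)$ & $0$ & open-closed\\
3 & vertex-vertex $(u,w)$ & $a(u)\le t<d(w)$ & $0$ & closed-closed\\
4 & edge-edge $(e,f)$, $d(f)<a(e)$ & $d(f)\le t<a(e)$ & $0$ & open-open\\
5 & edge-edge $(e,f)$, $a(e)<d(f)$ & $a(e)\le t<d(f)$ & $1$ & closed-closed\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}
\begin{proof}
Dimension $1$ is Proposition~\ref{prop:basis} with $s=t$, since the maps of $\Hm_1(\Fcal)$ are inclusions of cycle spaces. For dimension $0$ we treat the components of $\hG$ separately, so assume that $\hG$ is connected. We assign to each interval a family of $0$-chains $c_t$ in $G_t$, check that it respects the arrows, and check that for each $t$ we get a basis of $\Hm_0(G_t)$.

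For a $1$-chain $P$, let $P_t$ be its part on the edges of $A_t$. Then $P-P_t$ lies in $D_t$. In row~1, let $P$ be a path in $A_{a(e)}$ from an older vertex $u$ to $v$. In row~3, let $P$ be a path in $\hG$ from $u$ to $w$. In row~4, let $P=z_e$. For $t$ in the interval, put
\begin{alignat*}{3}
\text{row 1:}\quad & c_t=v-u-\partial P_t &&=\partial(P-P_t),\\
\text{row 3:}\quad & c_t=u+\partial P_t &&=w-\partial(P-P_t),\\
\text{row 4:}\quad & c_t=\partial P_t &&=-\partial(P-P_t).
\end{alignat*}
The first expression lies in $A_t$ and the second in $D_t$, so $c_t$ lies in $G_t$. Row~2 is row~1 with time reversed, here and below.

\emph{Arrows.} A step inside the interval changes $c_t$ at most by a multiple of the boundary of the edge added or deleted, so the two classes agree in the larger graph. At a closed end there is nothing to check. At an open end the class must vanish in the neighboring graph. For $t=a(e)-1$ in rows~1 and~4, $c_t$ is a multiple of $\partial e$, which bounds in $G_{t+1}$. For $t=d(f)$ in row~4, $P_t$ lies in $A_t\cap D_{t-1}=G_{t-1}$, so $c_t$ bounds there. The families thus define a morphism from the sum of the interval modules to $\Hm_0(\Fcal)$.

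\emph{Basis.} Fix $t$, consider only the intervals containing $t$, and use the Mayer--Vietoris sequence
\[
\Hm_1(A_t)\oplus\Hm_1(D_t)\to\Hm_1(\hG)\xrightarrow{\ \delta\ }\Hm_0(G_t)\xrightarrow{\ \iota\ }\Hm_0(A_t)\oplus\Hm_0(D_t)\to\Hm_0(\hG),
\]
where $\delta(P)=\partial P_t$ and $\iota(c)=(c,c)$. By Proposition~\ref{prop:basis}, the $z_e$ with $d(f)\le t<a(e)$ form a basis of $\Hm_1(\hG)$ modulo $\Hm_1(A_t)+\Hm_1(D_t)$. So row~4 gives a basis of $\operatorname{im}\delta=\ker\iota$.

The image of $\iota$ consists of the pairs of classes with equal coefficient sums. Rows~1, 2, and~3 are mapped to $(v-u,0)$, $(0,v-u)$, and $(u,w)$. In row~1, $v$ runs over the roots of $A_t$ other than the oldest, and $u$ is homologous in $A_t$ to a root older than $v$. By triangularity, the $v-u$ form a basis of the classes of sum zero in $\Hm_0(A_t)$. Row~2 does the same for $D_t$. The image of $\iota$ has one further dimension exactly when $A_t$ and $D_t$ are both nonempty, which is exactly when row~3 supplies $(u,w)$. So rows~1--3 are mapped to a basis of $\operatorname{im}\iota$, and the morphism is an isomorphism.
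\end{proof}

Building $\hG$ takes one pass over $\Fcal$ with a search tree of the simplices present. Algorithm~\ref{alg:static} then consists of two runs of Kruskal's algorithm and at most $m$ insertions, which gives part~2.

\begin{theorem}\label{thm:static}
Algorithm~\ref{alg:static} yields the barcode of a graph zigzag filtration of length $m$ in $O(m\log m)$ time.
\end{theorem}

\section{Updating the zigzag barcode}\label{sec:zz}

We maintain the numbers $a(x),d(x)$ and the pairs of Algorithm~\ref{alg:static}, each pair accessible from both of its cells. Proposition~\ref{prop:barcode} turns a pair into its interval in constant time.

A switch never exchanges a step on an edge with a step on one of its endpoints, so it leaves $\hG$ unchanged and merely exchanges two of the numbers $a(x),d(x)$. A mixed switch changes neither the ascending nor the descending order. It therefore changes no weight and no pair, and takes $O(1)$ time. A forward switch is a switch of two cells $\sigma,\tau$ in the ascending filtration alone, and a backward switch is one in the descending filtration alone.

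The vertex-edge pairs are updated by Algorithm~\ref{alg:std}. For the vertex-vertex pairs, label each vertex once with its component of $\hG$. If the oldest vertex of a component, in either order, is switched with another vertex of that component, the latter replaces it in the pair. This takes $O(1)$ time.

For the edge-edge pairs, let $r=\lceil\sqrt m\,\rceil$ and store the forests $T_0,T_r,T_{2r},\dots$ of the sweep, each in its own Link-Cut structure. To \emph{replay} round $j$, take the last stored $T_q$ with $q<j$, run rounds $q+1,\dots,j$ on it, record the outcome of round $j$ in place of the old one, and undo these rounds in reverse order. A replay takes $O(\sqrt m\log m)$ time.

\begin{algr}[Edge-edge pairs after a switch]\label{alg:zz}\leavevmode
\begin{description}
\item[Forward switch of $x_j$ and $x_{j+1}$:] If $T_j$ is stored, undo the old round $j$ on it and run the new round~$j$. Then replay rounds $j$ and $j+1$.
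\item[Backward switch of $\sigma$ and $\tau$:] \textsc{Repair} every stored forest. Then replay the at most two rounds that evicted $\sigma$ or $\tau$.
\end{description}
\end{algr}

\begin{proposition}\label{prop:zz}
Algorithm~\ref{alg:zz} produces the stored forests and the edge-edge pairs of the new filtration.
\end{proposition}
\begin{proof}
A forward switch preserves the weights and each set $\{x_1,\dots,x_q\}$ with $q\neq j$. So $T_j$ is the only forest that can change, and $j$ and $j+1$ are the only rounds that can change.

A backward switch changes only the weights of $\sigma$ and $\tau$. By Proposition~\ref{prop:msf}(b), the repairs are correct, and every other edge belongs to the same forests $T_q$ as before. Such an edge is therefore evicted in the same round as before, if at all. Whether a round evicts anything does not depend on the weights. So only the rounds that evicted $\sigma$ or $\tau$ can change their outcome.
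\end{proof}

\paragraph{Time complexity and preprocessing.}
A switch costs at most two replays and $O(\sqrt m)$ further Link-Cut operations. To initialize, run Algorithm~\ref{alg:static} and copy the $O(m)$ words of the Link-Cut structure every $r$ rounds. Apply the preprocessing of Theorem~\ref{thm:std} to the ascending and descending filtrations. This establishes part~3.

\begin{theorem}\label{thm:zz}
After $O(m^{1.5})$ preprocessing, the barcode of a graph zigzag filtration can be maintained under switches. The time per switch is $O(1)$ for closed-closed intervals in dimension~$0$; $O(\log m)$ for closed-open and open-closed intervals, all of which have dimension~$0$; and $O(\sqrt m\log m)$ for open-open intervals in dimension~$0$ and closed-closed intervals in dimension~$1$.
\end{theorem}

\section{Discussion}

Both update algorithms repeat at most two pairing decisions of a static algorithm, and neither of their correctness proofs mentions homology. The factor $\sqrt m$ is only the price of access to an arbitrary forest of the sweep. Dey, Hou, and Parsa ask whether their $O(\sqrt m\log m)$ bound can be improved, and Appendix~\ref{app:polylog} shows that it can, with somewhat heavier data structures. We do not know whether $O(\log m)$ time per switch is possible for all intervals, and we have not considered operations that change the length of the filtration.

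\begin{thebibliography}{99}

\bibitem{AHLT05}
S.~Alstrup, J.~Holm, K.~de~Lichtenberg, and M.~Thorup.
Maintaining information in fully dynamic trees with top trees.
\emph{ACM Transactions on Algorithms}, 1(2):243--264, 2005.

\bibitem{CS10}
G.~Carlsson and V.~de~Silva.
Zigzag persistence.
\emph{Foundations of Computational Mathematics}, 10(4):367--405, 2010.

\bibitem{CSM09}
G.~Carlsson, V.~de~Silva, and D.~Morozov.
Zigzag persistent homology and real-valued functions.
In \emph{Proc.\ 25th Symposium on Computational Geometry}, 2009.

\bibitem{CEM06}
D.~Cohen-Steiner, H.~Edelsbrunner, and D.~Morozov.
Vines and vineyards by updating persistence in linear time.
In \emph{Proc.\ 22nd Symposium on Computational Geometry}, 2006.

\bibitem{DH21}
T.~K. Dey and T.~Hou.
Computing zigzag persistence on graphs in near-linear time.
In \emph{Proc.\ 37th Symposium on Computational Geometry}, 2021. arXiv:2103.07353.

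\bibitem{DH22}
T.~K. Dey and T.~Hou.
Fast computation of zigzag persistence.
In \emph{Proc.\ 30th European Symposium on Algorithms}, LIPIcs 244, 43:1--43:15, 2022.

\bibitem{DHM25}
T.~K. Dey, T.~Hou, and D.~Morozov.
Apex representatives.
arXiv:2502.17704, 2025.

\bibitem{DHP23}
T.~K. Dey, T.~Hou, and S.~Parsa.
Revisiting graph persistence for updates and efficiency.
arXiv:2302.12796, 2023.

\bibitem{DSST89}
J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan.
Making data structures persistent.
\emph{Journal of Computer and System Sciences}, 38(1):86--124, 1989.

\bibitem{EH10}
H.~Edelsbrunner and J.~Harer.
\emph{Computational Topology: An Introduction}.
American Mathematical Society, 2010.

\bibitem{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{Journal of Computer and System Sciences}, 26(3):362--391, 1983.

\bibitem{Yan21}
Z.~Yan, T.~Ma, L.~Gao, Z.~Tang, and C.~Chen.
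Link prediction with persistent homology: An interactive view.
In \emph{Proc.\ 38th International Conference on Machine Learning}, 2021. arXiv:2102.10255.

\bibitem{ZMD22}
S.~Zhang, S.~Mukherjee, and T.~K. Dey.
GEFL: Extended filtration learning for graph classification.
In \emph{Proc.\ First Learning on Graphs Conference}, PMLR 198, 16:1--16:26, 2022.

\end{thebibliography}

\appendix
\section{Updating edge-edge pairs in polylogarithmic time}\label{app:polylog}

Nothing above depends on this appendix. In place of the stored forests of Section~\ref{sec:zz}, we let each edge-edge pair $(e,f)$ carry an \emph{arbitrary} spanning forest $F_f$ of the graph $H(e,f)$ formed by all vertices of $\hG$ and the edges added before $e$ and deleted after $f$. A switch alters at most two of these graphs.

We keep the forests in top trees~\cite{AHLT05}. They use $O(m)$ space and support the Link-Cut operations in $O(\log m)$ worst-case time. Within the same bound they return the length of a tree path and its $\ell$-th vertex, for any $\ell$. To \emph{add} an edge to a forest means to link it unless its endpoints are already connected.

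\begin{theorem}
After $O(m\log^2m)$ preprocessing, the edge-edge pairs can be maintained in $O(\log^3m)$ worst-case time and additional space per switch.
\end{theorem}
\begin{proof}
We use two consequences of Proposition~\ref{prop:basis}. First, the numbers $\dim\Hm_1(A_s\cap D_t)$ determine the pairs, so reversing time turns each pair $(e,f)$ into $(f,e)$, with the same graph. It therefore suffices to treat forward switches. Second, among the basis cycles in $A_{a(e)}$ only $z_e$ can contain $e$, so
\begin{equation}\label{eq:cycle}
e\text{ lies on a cycle of }A_{a(e)}\cap D_t
\iff\text{there is a pair $(e,f)$ with $d(f)>t$.}
\end{equation}

\emph{Update.} A switch involving a vertex changes neither the edge-edge pairs nor their graphs. Let $\sigma=x_j$ and $\tau=x_{j+1}$ be edges, and let $R$ be the set of at most two edges evicted in rounds $j$ and $j+1$. The switch preserves $R$, since it preserves $T_{j-1}$ and $T_{j+1}$. It also preserves the pairs of all other rounds and their graphs.

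For $g\in R$, let $X_g$ consist of the edges among $x_1,\dots,x_{j-1}$ deleted after $g$. Let $X_g^+$ also include $g$ if $g$ is among $x_1,\dots,x_{j-1}$. A spanning forest of $X_g$ gives one of $X^+_g$ by at most one temporary addition. Proceed as follows.
\begin{enumerate}
\item \emph{Make $F_g$ a spanning forest of $X_g$ for each $g\in R$.} This already holds unless the old pair is $(\tau,g)$ and $\sigma\in F_g$. In that case cut $\sigma$. By~\eqref{eq:cycle} in the old order, a replacement edge is needed exactly when there is an old pair $(\sigma,f)$ with $d(f)>d(g)$. The other edges of $z_\sigma$ then lie in $X_f^+\subseteq X_g$. So the forest of $X_f^+$ contains a path between the endpoints of $\sigma$, which are now in different trees of $F_g$. Binary search along this path finds an edge with exactly one endpoint in the first of these trees. Link it in $F_g$.
\item \emph{Assign the partners.} By~\eqref{eq:cycle} in the new order, there is a pair $(\tau,h)$ with $d(h)\ge d(g)$ exactly when $d(\tau)\ge d(g)$ and the endpoints of $\tau$ are connected in $X_g^+$. So pair $\tau$ with the last-deleted $g\in R$ that passes this test, if there is one. Pair $\sigma$ with the remaining edge of $R$, if there is one.
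\item \emph{Restore the forests.} If there is a new pair $(\sigma,g)$ with $d(\tau)>d(g)$, add $\tau$ to $F_g$.
\end{enumerate}
These steps use $O(\log m)$ forest operations.

\emph{Initialization.} If $(x_j,f)$ is a pair, then by~\eqref{eq:kruskal} the edges of $T_{j-1}$ lighter than $f$ form a spanning forest of $H(x_j,f)$. We represent $F_f$ by a copy of $T_{j-1}$ and a threshold $\theta>0$, the initial weight of $f$. Edges of stored weight at least $\theta$ count as absent. The threshold and the stored weights are never updated, and edges linked later get weight $0$. Two vertices are connected in $F_f$ exactly when they have a stored path whose heaviest edge is present. Before linking two unconnected vertices that have a stored path, cut its heaviest edge, which is absent. Each forest operation thus costs $O(1)$ top tree operations.

To make copies cheap, keep the $O(m)$ memory words of a top tree structure at the leaves of a balanced binary tree, and duplicate the root-to-leaf path at each write (path copying; see~\cite{DSST89}). A copy of the structure is then a single pointer, and a forest operation costs $O(\log^2m)$. The sweep uses $O(m)$ such operations and a switch uses $O(\log m)$.
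\end{proof}

\end{document}
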